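\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{assm}[Theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rmi}{{\rm i}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}
\title[A short proof of reducibility]{A short proof of reducibility for the 1-d Schr\"odinger equation with unbounded oscillating perturbations}
\author{Claude}
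\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the reducibility theorem of Liang and Wang for
\[
\rmi\partial_t\psi=-\partial_x^2\psi+V(x)\psi+\e\la x\ra^\mu W(\nu x,\omega t)\psi,\qquad x\in\R,
\]
where $V$ is even and grows like $|x|^{2\ell}$, $\ell>1$, and $W$ is odd in its first argument. One identity for products of eigenfunctions, used with three different multipliers, shows that the perturbation becomes bounded in the instantaneous eigenbasis. A KAM iteration for bounded operators then completes the proof. The argument covers the larger range $\mu<\ell-\frac12$ and bounds all eigenvalue shifts by $C\e$.
\end{abstract}
\maketitle

\section{Introduction of the Main Results}
\subsection{Main results}
We consider the Schr\"odinger equation
\begin{equation}\label{eq}
\begin{aligned}
&\rmi\partial_t\psi=\cH(t)\psi,\qquad x\in\R,\\
&\cH(t)=H_0+\e\la x\ra^\mu W(\nu x,\omega t),\qquad H_0=-\partial_x^2+V(x),
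\end{aligned}
\end{equation}
with a potential of growth $|x|^{2\ell}$, $\ell>1$, and a frequency vector $\omega\in\Pi:=[0,1]^n$. Liang and Wang \cite[Theorem 1.2]{LW} proved that it is reducible for most $\omega$ when
\begin{equation}\label{old}
\mu<\min\Big\{\ell-\frac23,\ \frac{\sqrt{4\ell^2-2\ell+1}-1}2\Big\}.
\end{equation}
The aim of this paper is a short, self-contained proof of their theorem.

\smallskip\noindent
{\bf Notation.} We write $\la x\ra=\sqrt{1+x^2}$, and $\vee$, $\wedge$ for maximum and minimum. Integer vectors carry the $\ell^1$ norm and other vectors the maximum norm. The strip $|{\rm Im}\,\phi|<\rho$ around $\T^n$ is denoted by $\T^n_\rho$. The symbol $\|\cdot\|$ is the norm of $L^2=L^2(\R)$ or of $\B(L^2)$. By $a\lesssim b$ we mean $a\le Cb$, and by $a\sim b$ we mean $a\lesssim b\lesssim a$. Constants never depend on $\e,\gamma,\omega,\phi$ or on the index of an eigenvalue.

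\smallskip
Our hypotheses are those of \cite{LW}.

\noindent A1: $V$ is smooth, even and nonnegative, and $|V^{(p)}(x)|\le C_p\la x\ra^{2\ell-p}$ for all $p\ge0$. For large $|x|$ it is given by a convergent series $|x|^{2\ell}\sum_{j\ge0}c_j|x|^{-2j}$ with $c_0>0$.

\noindent A2: $\nu\in\R^d$, and $|k\cdot\nu|\ge\bar\gamma|k|^{-\tau_1}$ for all $k\in\Z^d\setminus\{0\}$, where $\bar\gamma>0$ and $\tau_1>d-1$.

\noindent A3: $W:\T^d\times\T^n\to\R$ satisfies $W(-\varphi,\phi)=-W(\varphi,\phi)$. Its $\varphi$-derivatives of order at most $p_0:=d([1\vee\tau_1]+d+2)$ extend continuously to $\T^d\times\overline{\T^n_\rho}$ and are analytic in $\phi\in\T_\rho^n$.

\smallskip
By Sturm--Liouville theory, $H_0$ has simple eigenvalues $0<\lambda_1<\lambda_2<\cdots$ and an orthonormal basis of real eigenfunctions $h_j$, which are alternately even and odd. All matrices refer to this basis. Let $\D$ be the domain of $H_0$ with the graph norm. As in \cite{LW}, solutions are taken in $C^0(\R,L^2)\cap C^1(\R,\D^*)$.

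\begin{Theorem}\label{main}
Let A1--A3 hold, let $\mu<\ell-\frac12$, and fix $0<s<\rho$. For every small $\gamma>0$ there is $\e_*>0$ with the following property. If $0\le\e<\e_*$, there is a closed set $\Pi_*\subset\Pi$ and, for each $\omega\in\Pi_*$, there are unitary operators $\Psi_{\omega,\e}(\phi)$, $\phi\in\T^n$, such that $\psi$ solves \eqref{eq} if and only if $u(t)=\Psi_{\omega,\e}(\omega t)^{-1}\psi(t)$ solves
\[
\rmi\dot u=\cH_\infty u,\qquad \cH_\infty=\diag\{\lambda_j^\infty\}.
\]
The $\lambda_j^\infty$ are real and $|\lambda_j^\infty-\lambda_j|\le C\e$. In addition:
\begin{enumerate}
\item $\meas(\Pi\setminus\Pi_*)\le C\gamma$, which tends to $0$ with $\gamma$;
\item $\Psi_{\omega,\e}$ extends to an analytic map $\T^n_s\to\B(L^2)$;
\item $\|\Psi_{\omega,\e}(\phi)-\Id\|\le C\gamma^{-2}\e\le\e^{2/3}$ on $\T_s^n$.
\end{enumerate}
\end{Theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{LW}. Its range of $\mu$ includes \eqref{old}, and the bound on $|\lambda_j^\infty-\lambda_j|$ in \cite{LW} is $C\e$ times a nonnegative power of $j$.
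\end{remark}

\begin{remark}
The proof in \cite{LW} estimates every matrix element of $\la x\ra^\mu e^{\rmi kx}$, using Langer's approximation and a case analysis of oscillatory integrals. It then runs a KAM scheme for unbounded perturbations, which requires Kuksin's lemma, weighted matrix algebras and pseudodifferential calculus. We use none of these tools. Apart from the Sturm--Liouville facts above, we quote only the basic properties of Riesz projections.
\end{remark}

\begin{remark}
The scheme of \cite{LW} leaves a time dependent diagonal term whose bound may grow with $j$. It is removed by reference to Bambusi and Graffi \cite{BG}, who estimate the corresponding transformation in a weaker norm than that of $\B(L^2)$. We use the oddness of $W$ to show that the diagonal term is bounded, and so obtain (2) and (3) directly. The variant with cosine terms, \cite[Theorem 1.8]{LW}, is not treated here.
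\end{remark}

We end with some related work. For perturbations that need not oscillate, reducibility is due to Bambusi and Graffi \cite{BG} when $\mu<\ell-1$ and to Liu and Yuan \cite{LY} when $\mu=\ell-1$. Bambusi \cite{Bam} allows faster growth by regularizing the perturbation before the KAM iteration, but his symbol classes exclude \eqref{eq}. For oscillating perturbations of the harmonic oscillator see \cite{LL,XLWL,HW}.

\subsection{A form estimate and the instantaneous eigenbasis}
Only the following properties of the perturbation matter. Oscillation enters through the bound on the primitive.

\begin{assm}\label{assP}
The function $P(x,\phi)$ is odd and $C^3$ in $x\in\R$, analytic in $\phi\in\T^n_\rho$, and real for real $\phi$. With $F(x,\phi)=\int_0^xP(y,\phi)\,dy$,
\[
|F|+\sum_{p=0}^3|\partial_x^pP|\lesssim\la x\ra^\beta\qquad\text{for some }0\le\beta<\ell-\tfrac12 .
\]
\end{assm}

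Since $|P|^2\lesssim1+V$, multiplication by $P(\phi)=P(\cdot,\phi)$ is bounded from $D(H_0^{1/2})$ to $L^2$. Hence $H_0+\e P(\phi)$ is closed on $\D$, and self-adjoint for real $\e,\phi$. Put
\[
\kappa_j=\lambda_j^{\frac{\ell-1}{2\ell}},\qquad\Lambda_j=\kappa_j+|H_0-\lambda_j|,\qquad\alpha=\frac{\ell-1}{\ell+1}.
\]
The next three statements are proved in Section \ref{s3} under A1 and Assumption \ref{assP}.

\begin{lemma}\label{gap}
For all $i,j\ge1$ we have $|\lambda_i-\lambda_j|\gtrsim|i-j|\kappa_j$ and $\kappa_j\gtrsim j^\alpha$.
\end{lemma}

\begin{lemma}\label{form}
There is $\eta>0$ such that $\|\Lambda_j^{-1/2}P(\phi)\Lambda_j^{-1/2}\|\lesssim j^{-\eta}$ for all $j\ge1$ and $\phi\in\T^n_\rho$.
\end{lemma}

\begin{Proposition}\label{frozen}
For small $\e\ge0$ there are analytic maps $U,Z:\T^n_\rho\to\B(L^2)$ with $\|U-\Id\|+\|Z\|\lesssim\e$ such that, for real $\phi$, $U$ is unitary, $U\D\subset\D$, $Z$ is real and diagonal, and
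\[
(H_0+\e P)U=U(H_0+Z)\quad\text{on }\D .
\]
\end{Proposition}

\begin{remark}
Several ingredients are classical. Passing to the instantaneous eigenbasis is the adiabatic method of Howland \cite{How}, which Duclos and \v S\v tov\'\i\v cek \cite{DS} combined with KAM for bounded periodic perturbations. Deducing a Riesz basis from a local form bound follows Mityagin and Siegl \cite{MS}. The identity \eqref{id} below is a local form of the hypervirial theorem \cite{Hir}, which was combined with the Hellmann--Feynman formula in \cite{SD}. Lemma \ref{gap} and the Liouville--Green bound in Lemma \ref{size} are well known, and we include short proofs. A condition on the primitive was used for the harmonic oscillator in \cite{KKP}. The points specific to this paper are Lemma \ref{form} and the boundedness of $Z$.
\end{remark}

\section{A Reducibility Theorem}
Proposition \ref{frozen} leaves only a bounded perturbation, for which the KAM argument is standard (compare \cite{DS,BG}). We give it in full, because our perturbation depends on $\omega$.

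\subsection{Setting}
\noindent{\bf Infinite matrices.} For any weights $w_{ij}>0$,
\begin{equation}\label{schur}
\|B\|^2\le\Big(\sup_i\sum_jw_{ij}\Big)\Big(\sup_j\sum_i\frac{|B_{ij}|^2}{w_{ij}}\Big).
\end{equation}
To see this, sum the inequality $|(Bu)_i|^2\le\sum_jw_{ij}\cdot\sum_j|B_{ij}u_j|^2/w_{ij}$ over $i$. The choice $w_{ij}=(1+|i-j|)^{-2}$ gives
\begin{equation}\label{mult}
|B_{ij}|\le\frac{|M_{ij}|}{1+|i-j|}\ \text{ for all }i,j\quad\Longrightarrow\quad\|B\|\le2\|M\|.
\end{equation}

\noindent{\bf Parameters.} For $M:\Pi\to\B(L^2)$, let $\|M\|^\cL$ be the sum of its supremum norm and its Lipschitz constant. For $R(\phi,\omega)=\sum_{k\in\Z^n}R^k(\omega)e^{\rmi k\cdot\phi}$ put
\[
\|R\|_r=\sum_ke^{r|k|}\|R^k\|^\cL,\qquad\dot R=\omega\cdot\partial_\phi R .
\]
This is a Banach algebra norm, and it dominates the supremum on $\T_r^n$. We call $R$ (anti-)Hermitian if it is so for real $\phi$.

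\subsection{Reducibility for bounded perturbations}
Fix $0<s<s_0$ and assume:

\noindent B1: $|\lambda_i-\lambda_j|\ge c_*|i-j|(i\vee j)^\alpha$ for all $i,j$, where $0<c_*\le1$ and $\alpha>0$.

\noindent B2: $R_0$ is Hermitian and $\e_0:=\|R_0\|_{s_0}<\infty$.

\begin{Theorem}\label{kam}
There is $c>0$ such that the following holds if $0<\gamma\le c_*/8$ and $\e_0\le c\gamma^4$. There are a closed set $\Pi_*\subset\Pi$, real numbers $\lambda_j^\infty(\omega)$ and operators $\Phi(\phi,\omega)$, unitary for real $\phi$, with
\[
\meas(\Pi\setminus\Pi_*)\lesssim\gamma,\qquad|\lambda_j^\infty-\lambda_j|\le2\e_0,\qquad\|\Phi-\Id\|_s\lesssim\gamma^{-2}\e_0 .
\]
For $\omega\in\Pi_*$, $\phi\in\T^n$ and $j\ge1$ we have $\Phi h_j\in\D$ and
\begin{equation}\label{floq}
(H_0+R_0)\Phi h_j-\rmi\dot\Phi h_j=\lambda_j^\infty\Phi h_j .
\end{equation}
\end{Theorem}

\subsection{Squaring the size of the perturbation}
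Let $\tau=n+2+2/\alpha$. We cut off the small divisors, so that every object is defined on all of $\Pi$.

\begin{lemma}\label{step}
Let $A=\diag\{a_j(\omega)\}$ be real with $\|A-H_0\|^\cL\le c_*/4$. Let $R$ be Hermitian with $\|R\|_r<\infty$, and let $D$ be the diagonal part of its mean $R^0$. For $0<\gamma\le c_*/8$ and $0<\sigma<1\wedge r$ there are an anti-Hermitian $B$, a Hermitian $R_+$ and a closed set $\Pi_+\subset\Pi$ such that $\meas(\Pi\setminus\Pi_+)\lesssim\gamma$,
\begin{equation}\label{stepest}
\|B\|_{r-\sigma}\le\frac{C\|R\|_r}{\gamma^2\sigma^{2\tau+1}},\qquad
\|R_+\|_{r-\sigma}\le2e^{2\|B\|_{r-\sigma}}\|B\|_{r-\sigma}\|R\|_r ,
\end{equation}
and, for $\omega\in\Pi_+$ and real $\phi$, $e^B$ preserves $\D$ and
\begin{equation}\label{conj}
(A+R)e^B-\rmi\,\omega\cdot\partial_\phi e^B=e^B(A+D+R_+)\quad\text{on }\D .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\Delta_{kij}=k\cdot\omega+a_i-a_j,\qquad\theta_{kij}=\frac{\gamma(1+|i-j|)}{(1+|k|)^\tau},\qquad
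B^k_{ij}=-\frac{\Delta_{kij}}{\Delta_{kij}^2\vee\theta_{kij}^2}\,R^k_{ij}.
\]
Since $\Delta_{-k,j,i}=-\Delta_{kij}$, $B$ is anti-Hermitian. The factor in front of $R^k_{ij}$ is bounded by $\theta_{kij}^{-1}$, and its Lipschitz constant in $\omega$ is at most $(1+|k|)\theta_{kij}^{-2}$. So \eqref{mult} gives $\|B^k\|^\cL\lesssim\gamma^{-2}(1+|k|)^{2\tau+1}\|R^k\|^\cL$, and the first estimate in \eqref{stepest} follows. The second holds for
\[
R_+=\int_0^1e^{-tB}\,[\,tR+(1-t)D,\,B\,]\,e^{tB}\,dt .
\]

Let $\Pi_+$ be the set where $|\Delta_{kij}|\ge\theta_{kij}$ whenever $k\ne0$ or $i\ne j$. On this set
\[
[A,B]-\rmi\dot B+R-D=0
\]
as an identity of matrices. In particular $[H_0,B]$ is bounded, so $B$ and $e^{tB}$ are bounded on $\D$. By the same identity, the $t$-derivative of
\[
e^{-tB}\big\{(A+tR+(1-t)D)e^{tB}-\rmi\,\omega\cdot\partial_\phi e^{tB}\big\}
\]
is the integrand in $R_+$. Integration over $[0,1]$ gives \eqref{conj}.

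It remains to measure the excluded sets $\{|\Delta_{kij}|<\theta_{kij}\}$. For $i=j$ the set does not depend on $i$. For $i\ne j$, B1 shows that it is empty unless $|k|\ge\frac{c_*}4|i-j|(i\vee j)^\alpha$. Thus $k=0$ contributes nothing, and each $k\ne0$ contributes $O(|k|^{2/\alpha})$ sets, all with $\theta_{kij}\lesssim\gamma|k|^{1-\tau}$. In a coordinate $\omega_p$ with $k_p\ne0$, the difference quotients of $\Delta_{kij}$ have modulus at least $\frac12$. So each set has measure at most $4\theta_{kij}$, and
\[
\meas(\Pi\setminus\Pi_+)\lesssim\gamma\sum_{k\ne0}|k|^{-n-1}\lesssim\gamma .\qedhere
\]
\end{proof}

\subsection{Iteration}
\begin{proof}[Proof of Theorem \ref{kam}]
Put $\gamma_l=2^{-l}\gamma$, $\sigma_l=2^{-l-1}(1\wedge(s_0-s))$ and $s_{l+1}=s_l-\sigma_l>s$. Starting from $A_0=H_0$ and $R_0$, apply Lemma \ref{step} with parameters $\gamma_l,\sigma_l,s_l$. This gives $B_l$, $A_{l+1}=A_l+D_l$, $R_{l+1}$ and $\Pi_{l+1}$. Write $\e_l=\|R_l\|_{s_l}$. If $K=C\gamma^{-2}$ with $C$ large, \eqref{stepest} yields
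\[
\|B_l\|_{s_{l+1}}\le K^{l+1}\e_l,\qquad\e_{l+1}\le K^{l+1}\e_l^2\qquad\text{provided }K^{l+1}\e_l\le1 .
\]
Choose $c$ so that $2K^2\e_0\le1$ and $2\e_0\le c_*/4$. By induction,
\[
\e_l\le(2K)^{-l}\e_0,\qquad\|B_l\|_s\le2^{-l}K\e_0,\qquad\|A_l-H_0\|^\cL\le\sum_{l'<l}\e_{l'}\le2\e_0 ,
\]
so every step is allowed.

The entries of $A_l$ therefore converge to numbers $\lambda_j^\infty$. The products $\Phi_l=e^{B_0}\cdots e^{B_{l-1}}$ converge in $\|\cdot\|_s$ to some $\Phi$, unitary for real $\phi$, with $\|\Phi-\Id\|_s\le e^{2K\e_0}-1$. The set $\Pi_*=\bigcap_{l\ge1}\Pi_l$ is closed, and its complement has measure $\lesssim\sum_l\gamma_l=2\gamma$. For $\omega\in\Pi_*$ and real $\phi$, \eqref{conj} gives
\[
H_0\Phi_lh_j=\Phi_l(A_l+R_l)h_j-R_0\Phi_lh_j+\rmi\dot\Phi_lh_j .
\]
The right side converges in $L^2$. As $H_0$ is closed, $\Phi h_j\in\D$ and \eqref{floq} holds.
\end{proof}

\subsection{Proof of the main theorem}
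We first check Assumption \ref{assP} for $P=\la x\ra^\mu W(\nu x,\phi)$, with $\beta=\mu\vee0$. Since $p_0\ge3$, only the bound on $F$ needs proof. The Fourier coefficients of $W$ in $\varphi$ satisfy $\widehat W(0,\phi)=0$ and $|\widehat W(k,\phi)|\lesssim|k|^{-p_0}$, where $p_0>\tau_1+d$. By A2,
\[
w(x,\phi)=\sum_{k\ne0}\frac{\widehat W(k,\phi)}{\rmi k\cdot\nu}\,e^{\rmi k\cdot\nu x}
\]
is bounded. As $P=\la x\ra^\mu\partial_xw$, one integration by parts gives $|F|\lesssim\la x\ra^\beta$.

Take $U,Z$ from Proposition \ref{frozen} and set $R_0=Z-\rmi U^{-1}\dot U$. This operator is Hermitian and affine in $\omega$. For fixed $s_0\in(s,\rho)$, Cauchy's estimates give $\|R_0\|_{s_0}\lesssim\e$. Lemma \ref{gap} gives B1. Let $\e_*$ be a small multiple of $\gamma^6$, apply Theorem \ref{kam}, and put $\Psi_{\omega,\e}=U\Phi$. Then (1)--(3) and the bound on $\lambda_j^\infty-\lambda_j$ hold.

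By Proposition \ref{frozen} and \eqref{floq}, the functions
\[
f_j(t)=e^{-\rmi\lambda_j^\infty t}\,\Psi_{\omega,\e}(\omega t)h_j
\]
solve \eqref{eq}. They take values in $\D$, are $C^1$ in $L^2$, and form an orthonormal basis at each time. If $\psi$ is any solution, then $\frac d{dt}\la\psi,f_j\ra=0$ by the symmetry of $\cH(t)$. So $\psi=\sum_j\xi_jf_j$ with constant $(\xi_j)\in\ell^2$. Conversely, such a series converges in $L^2$ uniformly in $t$. Its sum is a solution because $t\mapsto\cH(t)\in\B(L^2,\D^*)$ is bounded and continuous. The solutions of \eqref{eq} are thus exactly the functions $\Psi_{\omega,\e}(\omega t)e^{-\rmi t\cH_\infty}u_0$ with $u_0\in L^2$. \qed

\section{Estimates on eigenfunctions}\label{s3}
All the estimates come from one identity. Suppose $v''=-Qv$ and $u''=-(Q+\Delta)u$, where $Q$ is a complex $C^1$ function and $\Delta$ is a constant. Put $e=u'v'+Quv$. Then $e'=Q'uv-\Delta uv'$ and $(uv')'=e-2Quv$. Hence, for every $g\in C^2$,
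\begin{equation}\label{id}
(ge-g'uv')'=(2Qg'+Q'g)\,uv-(\Delta g+g'')\,uv' .
\end{equation}
We shall choose $g$ so that $2Qg'+Q'g$ is first zero, then approximately $P$, and finally exactly $P$.

\subsection{The size of the eigenfunctions and the spectral gaps}
By A1, $V'(x)\sim x^{2\ell-1}$ for large $x$. So for large $j$ there is a unique turning point $X=X_j>0$ with $V(X)=\lambda_j$. Dropping the index, we write
\[
Q=\lambda-V,\qquad\lambda\sim X^{2\ell},\qquad\kappa\sim X^{\ell-1},\qquad\delta:=X^{2\ell-1}.
\]
Note that $\kappa\delta^{-1/2}\sim X^{-1/2}$ and $\kappa\delta^{-1}\sim X^{-\ell}$. Let $m(x)=\int_0^1V'(X+t(x-X))\,dt$. Since $V'(y)\ge cy^{2\ell-1}-C$ for $y\ge0$, we have for large $j$ and $x\ge0$
\begin{equation}\label{m}
Q(x)=(X-x)m(x),\qquad m(x)\sim(X+x)^{2\ell-1},\qquad|m^{(p)}|\lesssim m\quad(p\le3).
\end{equation}
On $[0,X]$ we thus have $Q\sim\delta(X-x)$, and also $|V'|+|V''|\lesssim\delta$.

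\begin{lemma}\label{size}
For large $j$, the eigenfunction $h=h_j$ satisfies
\[
h'^2+Qh^2\sim\kappa Q^{1/2}\ \text{ on }[0,X-1],\qquad\int_{X-3}^\infty x^\beta h^2\,dx\lesssim X^{\beta-\frac12}.
\]
\end{lemma}

\begin{proof}
On $[0,X-1]$ use \eqref{id} with $u=v=h$ and $g=Q^{-1/2}$, so that $2Qg'+Q'g=0$. We have $g'(0)=0$ and $|g''|\lesssim\delta^{-1/2}(X-x)^{-3/2}$. Hence $|g'|\le\int_0^{X-1}|g''|\le1$ for large $j$. Since $|hh'|\le\frac12ge$, the function $G=ge-g'hh'$ satisfies
\[
\tfrac12ge\le G\le\tfrac32ge,\qquad|G'|=|g''hh'|\le|g''|G .
\]
By Gronwall's inequality, $e\sim G_0Q^{1/2}$ on $[0,X-1]$, where $G_0=G(0)$. Moreover $e$ is integrable on $\R$ and $e'=-V'h^2$, so
\begin{equation}\label{tail}
\int_{X-3}^\infty x^{2\ell-1}h^2\,dx\sim e(X-3)\sim G_0\delta^{1/2}.
\end{equation}
Now $\|h\|=1$ and $\|h'\|^2\le\lambda$ give
\[
G_0X^{\ell+1}\sim\int_0^{X-1}e\le\lambda,\qquad
\frac12=\int_0^\infty h^2\lesssim G_0\int_0^{X-1}Q^{-1/2}+G_0\delta^{-1/2}\lesssim G_0X^{1-\ell}.
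\]
Thus $G_0\sim\kappa$, which is the first claim. The second follows from \eqref{tail}, as $\beta\le2\ell-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
We first show that $\lambda_j-\lambda_{j-1}\gtrsim\kappa_j$. We may assume that $j$ is large and $\lambda_{j-1}\ge\lambda_j/2$. By Lemma \ref{size} at $x=0$, the even one of $h_{j-1},h_j$ has $h(0)^2\sim\kappa_j\lambda_j^{-1/2}$, and the odd one has $h'(0)^2\sim\kappa_j\lambda_j^{1/2}$. Integrating the derivative of their Wronskian, we get
\[
\kappa_j\sim|h_j'h_{j-1}-h_jh_{j-1}'|(0)=(\lambda_j-\lambda_{j-1})\Big|\int_0^\infty h_jh_{j-1}\Big|\le\lambda_j-\lambda_{j-1}.
\]
Let $\vartheta=\frac{\ell+1}{2\ell}<1$, so that $\kappa_j=\lambda_j^{1-\vartheta}$. By the mean value theorem $\lambda_j^\vartheta-\lambda_{j-1}^\vartheta\gtrsim1$. It follows that $|\lambda_i-\lambda_j|\ge\kappa_j|\lambda_i^\vartheta-\lambda_j^\vartheta|\gtrsim\kappa_j|i-j|$ and $\kappa_j=(\lambda_j^\vartheta)^\alpha\gtrsim j^\alpha$.
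\end{proof}

\subsection{Proof of Lemma \ref{form}}
The operator $T=\Lambda^{-1/2}P\Lambda^{-1/2}$ is bounded for each $j$, uniformly in $\phi$, and $X_j\gtrsim j^{1/(\ell+1)}$ by Lemma \ref{gap}. So it suffices to prove, for large $j$, that
\begin{equation}\label{T}
\|T\|\lesssim X^{\beta-\ell+\frac12}\log^2X .
\end{equation}

\smallskip\noindent{\it Step 1: distant energies.}
Let $I=\{i:|\lambda_i-\lambda|\le X^\ell\}$, and let $E$ be the orthogonal projection onto the span of the $h_i$, $i\in I$. From $|P|^2\lesssim X^{2\beta}(1+V/\lambda)$ and the form inequalities $1+V/\lambda\le1+H_0/\lambda\lesssim\Lambda/\kappa$ we get $\|P\Lambda^{-1/2}\|\lesssim X^\beta\kappa^{-1/2}$. The same holds for $\overline P$. Since $\|(1-E)\Lambda^{-1/2}\|\le X^{-\ell/2}$,
\[
\|T-ETE\|\lesssim X^{\beta-\frac\ell2}\kappa^{-1/2}\sim X^{\beta-\ell+\frac12}.
\]

For $i\in I$ we have $\kappa_i\sim\kappa$. As $X^\ell=o(\delta)$, \eqref{m} gives $|X_i-X|\le1$ and $Q_i:=\lambda_i-V\sim Q$ on $[0,X-2]$. Lemma \ref{gap} shows that $I$ consists of $O(X)$ consecutive integers and that
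\begin{equation}\label{log}
\sum_{i\in I}\frac1{\kappa+|\lambda_i-\lambda_k|}\lesssim\frac{\log X}\kappa\qquad(k\in I).
\end{equation}

\smallskip\noindent{\it Step 2: a dyadic decomposition.}
Split $[0,\infty)$ into $O(\log X)$ intervals, namely $[X-2,\infty)$ and
\[
J_L=[X-2L,X-L]\cap[0,\infty),\qquad L=2,4,8,\dots,\quad L<X .
\]
Let $J$ be one of them and put $a_{ik}=\int_JPh_ih_k$. We claim that
\begin{equation}\label{row}
\sum_{i\in I}\frac{|a_{ik}|^2}{\kappa+|\lambda_i-\lambda_k|}\lesssim X^{2\beta-\ell}\log X\qquad(k\in I).
\end{equation}
For $J=[X-2,\infty)$, Lemma \ref{size} gives $|a_{ik}|\lesssim X^{\beta-1/2}$, and \eqref{row} follows from \eqref{log}.

For $J=J_L$ use \eqref{id} with $u=h_i$, $v=h_k$, $\Delta=\lambda_i-\lambda_k$, $Q_k$ in place of $Q$, and $g=F/(2Q_k)$. Then $2Q_kg'+Q_k'g=P+V'g$, so
\[
a_{ik}=\Delta\,b_{ik}+\big[ge-g'h_ih_k'\big]_{\partial J}+\int_J\big(g''h_ih_k'-V'gh_ih_k\big),\qquad b_{ik}:=\int_Jgh_k'h_i .
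\]
On $J$ we have $Q_i\sim Q_k\sim q:=\delta L$. Hence, by Lemma \ref{size},
\[
h_i^2+h_k^2\lesssim\kappa q^{-1/2},\qquad h_i'^2+h_k'^2+|e|\lesssim\kappa q^{1/2},\qquad|g|+|g'|+|g''|\lesssim X^\beta q^{-1}.
\]
Since $|J|\le L$ and $|V'|\lesssim\delta$, the boundary term and the integral after it are $O(X^\beta\kappa\delta^{-1/2})$. Thus $a_{ik}=\Delta\,b_{ik}+O(X^{\beta-1/2})$. Multiplying by $|a_{ik}|$ and absorbing, we obtain
\begin{equation}\label{ab}
|a_{ik}|^2\lesssim|\lambda_i-\lambda_k|\,|a_{ik}b_{ik}|+X^{2\beta-1}.
\end{equation}
The function $g$ does not depend on $i$. So the inequalities of Cauchy--Schwarz and Bessel give
\[
\sum_{i}|a_{ik}b_{ik}|\le\|Ph_k\|_{L^2(J)}\|gh_k'\|_{L^2(J)}\lesssim X^{2\beta}\kappa Lq^{-1}\sim X^{2\beta-\ell}.
\]
Together with \eqref{ab} and \eqref{log}, this proves \eqref{row}.

\smallskip\noindent{\it Step 3: summation.}
Let $w_i=\kappa+|\lambda_i-\lambda|$, so that $w_i+w_k\ge\kappa+|\lambda_i-\lambda_k|$. By the symmetry $a_{ik}=a_{ki}$, \eqref{row} and \eqref{log},
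\[
\sum_{i,k\in I}\frac{|a_{ik}|^2}{w_iw_k}=2\sum_{k\in I}\frac1{w_k}\sum_{i\in I}\frac{|a_{ik}|^2}{w_i+w_k}\lesssim X^{2\beta-2\ell+1}\log^2X .
\]
The left side is the squared Hilbert--Schmidt norm of the contribution of $J$ to $ETE$. The reflected interval $-J$ contributes the same entries up to sign. Adding the $O(\log X)$ contributions gives \eqref{T}. \qed

\subsection{Proof of Proposition \ref{frozen}}
We first construct the third multiplier. This is where the oddness of $P$ is essential.

\begin{lemma}\label{transport}
For large $j$ and every $\phi\in\T^n_\rho$ there is $g\in C^3(\R)$ such that
\[
2Qg'+Q'g=P,\qquad|g^{(p)}(x)|\lesssim(X+|x|)^{\frac12-\ell}\quad(0\le p\le3).
\]
\end{lemma}

\begin{proof}
For $x\ge0$ define
\[
g(x)=-m(x)^{-1/2}\int_0^1(Pm^{-1/2})\big(X+t^2(x-X)\big)\,dt .
\]
By \eqref{m} and $\beta<\ell-\frac12$, the function $Pm^{-1/2}$ and its first three derivatives are bounded on $[0,\infty)$, uniformly in $j$. This gives the estimates for $x\ge0$. For $x\ne X$, the substitution $y=X+t^2(x-X)$ yields
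\begin{equation}\label{g}
g(x)=\frac{\operatorname{sgn}Q(x)}{2|Q(x)|^{1/2}}\int_X^x\frac{P(y)}{|Q(y)|^{1/2}}\,dy ,
\end{equation}
so $g$ solves the equation on $[0,\infty)$. Since $P|Q|^{-1/2}$ is odd, the right side of \eqref{g} is an even $C^3$ function on $(-X,X)$. The even extension of $g$ is therefore $C^3$ and solves the equation on $\R$.
\end{proof}

\noindent{\it Step 1: the perturbed eigenfunctions.}
Write $H=H_0+\e P(\phi)$ and $T_j=\Lambda_j^{-1/2}P\Lambda_j^{-1/2}$. By Lemma \ref{gap} there is $c>0$ with $|\lambda_i-\lambda_j|\ge3c\kappa_j$ for $i\ne j$. The circles $\Gamma_j=\{|z-\lambda_j|=c\kappa_j\}$ then bound disjoint discs, and $S=\Lambda_j(H_0-z)^{-1}$ satisfies $\|S\|\lesssim1$ for $z\in\Gamma_j$. By Lemma \ref{form}, the Neumann series
\begin{equation}\label{neu}
(H-z)^{-1}=\Lambda_j^{-1/2}\sum_{p\ge0}S(-\e T_jS)^p\,\Lambda_j^{-1/2},\qquad z\in\Gamma_j,
\end{equation}
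converges for small $|\e|$, uniformly in $j$ and $\phi$.

The Riesz projection $E_j=-\frac1{2\pi\rmi}\oint_{\Gamma_j}(H-z)^{-1}dz$ is thus analytic in $(\e,\phi)$. It has rank one, as it does at $\e=0$. Its range is spanned by an eigenfunction of $H$ whose eigenvalue $z_j$ is analytic and lies inside $\Gamma_j$ (see \cite[III.6.4 and VII.1.3]{Kato}). Applying \eqref{neu} to $h_j$, we get
\[
\|\Lambda_j^{1/2}(E_jh_j-h_j)\|\lesssim\e j^{-\eta}\kappa_j^{1/2}.
\]
In particular $\int(E_jh_j)^2=1+O(\e j^{-\eta})$. Dividing $E_jh_j$ by the principal square root of this integral gives a function $\psi_j$, analytic in $(\e,\phi)$, with
\begin{equation}\label{psi}
H\psi_j=z_j\psi_j,\qquad\int\psi_j^2=1,\qquad\|\Lambda_j^{1/2}(\psi_j-h_j)\|\lesssim\e j^{-\eta}\kappa_j^{1/2}.
\end{equation}

\smallskip\noindent{\it Step 2: the operator $U$.}
Define $Uh_j=\psi_j$. By \eqref{psi} and Lemma \ref{gap},
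\[
\sum_i(1+|i-j|)\,|(U-\Id)_{ij}|^2\lesssim\e^2j^{-2\eta}.
\]
Apply \eqref{schur} with
\[
w_{ij}=j^{-2\eta}(1+|i-j|)^{-1}\le j^{-1-2\eta}+(1+|i-j|)^{-1-2\eta}.
\]
This gives $\|U-\Id\|\lesssim\e$ on $\T^n_\rho$. A bounded family of operators with analytic matrix entries is analytic in norm, so $U$ is analytic. For real $\phi$ the $\psi_j$ are real and orthonormal. Then $U$ is an invertible isometry, hence unitary.

\smallskip\noindent{\it Step 3: the eigenvalue shifts.}
Since $H$ is symmetric for the bilinear pairing $\int uv$,
\[
\big(z_j(\e')-z_j(\e)\big)\int\psi_j(\e')\psi_j(\e)=(\e'-\e)\int P\psi_j(\e')\psi_j(\e).
\]
Letting $\e'\to\e$ gives $\partial_\e z_j=\int P\psi_j^2$. We claim that this is $O(1)$, uniformly in $j$ and $\phi$. By Lemma \ref{form} and \eqref{psi} it is $O(\kappa_j)$, so we may take $j$ large.

Use \eqref{id} with $u=v=\psi_j$, with $z_j-V-\e P$ in place of $Q$, and with $g$ from Lemma \ref{transport}. It becomes
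\[
\big(ge-g'\psi_j\psi_j'+\tfrac12g''\psi_j^2\big)'=(P+r)\psi_j^2,\qquad r=2(z_j-\lambda_j)g'-\e(2Pg'+P'g)+\tfrac12g''' .
\]
We have $|z_j-\lambda_j|\lesssim X^{\ell-1}$ and $|P|+|P'|\lesssim\la x\ra^{\ell-1/2}$, so $|r|\lesssim1$ on $\R$. Because $\psi_j\in D(H_0^{1/2})$, both the function being differentiated and its derivative are integrable. The integral of the derivative therefore vanishes, and
\[
\Big|\int P\psi_j^2\Big|=\Big|\int r\psi_j^2\Big|\lesssim\|\psi_j\|^2\lesssim1 .
\]

Integrating in $\e$ gives $|z_j-\lambda_j|\lesssim\e$. Hence $Z=\diag\{z_j-\lambda_j\}$ is analytic on $\T^n_\rho$, real for real $\phi$, and satisfies $\|Z\|\lesssim\e$. Finally $HUh_j=U(H_0+Z)h_j$ for every $j$. Since $H$ is closed and the $h_j$ span a core for $H_0$, we conclude that $U\D\subset\D$ and $HU=U(H_0+Z)$ on $\D$. \qed

\begin{thebibliography}{99}
\bibitem{Bam} D. Bambusi, Reducibility of 1-d Schr\"odinger equation with time quasiperiodic unbounded perturbations, II, Comm. Math. Phys. 353 (2017), 353--378.

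\bibitem{BG} D. Bambusi and S. Graffi, Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods, Comm. Math. Phys. 219 (2001), 465--480.

\bibitem{DS} P. Duclos and P. \v S\v tov\'\i\v cek, Floquet Hamiltonians with pure point spectrum, Comm. Math. Phys. 177 (1996), 327--347.

\bibitem{HW} E. Haus and Z. Wang, On the reducibility of the 1d quantum harmonic oscillator with a quasi-periodic bounded potential, arXiv:2509.01484.

\bibitem{Hir} J. O. Hirschfelder, Classical and quantum mechanical hypervirial theorems, J. Chem. Phys. 33 (1960), 1462--1466.

\bibitem{How} J. S. Howland, Floquet operators with singular spectrum, I and II, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 50 (1989), 309--323 and 325--334.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.

\bibitem{KKP} M. Klein, E. Korotyaev and A. Pokrovski, Spectral asymptotics of harmonic oscillator perturbed by bounded potential, arXiv:math-ph/0312066.

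\bibitem{LL} Z. Liang and J. Luo, Reducibility of 1-d quantum harmonic oscillator equation with unbounded oscillation perturbations, arXiv:2003.12951.

\bibitem{LW} Z. Liang and Z. Wang, Reducibility of 1-d Schr\"odinger equation with unbounded oscillation perturbations, arXiv:2003.13022.

\bibitem{LY} J. Liu and X. Yuan, Spectrum for quantum Duffing oscillator and small-divisor equation with large-variable coefficient, Comm. Pure Appl. Math. 63 (2010), 1145--1172.

\bibitem{MS} B. Mityagin and P. Siegl, Local form-subordination condition and Riesz basisness of root systems, arXiv:1608.00224.

\bibitem{SD} R. J. Swenson and S. H. Danforth, Hypervirial and Hellmann--Feynman theorems applied to anharmonic oscillators, J. Chem. Phys. 57 (1972), 1734--1737.

\bibitem{XLWL} J. Xu, J. Luo, Z. Wang and Z. Liang, Reducibility of 1-D quantum harmonic oscillator with new unbounded oscillatory perturbations, arXiv:2311.18384.
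\end{thebibliography}
\end{document}
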